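\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\jack}{\mathsf{P}}
\newcommand{\mon}{\mathsf{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Universal kappa relations below degree $2g-2+n$]{Universal relations among kappa classes below degree $2g-2+n$}
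\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10; 14C15; 05E05}

\begin{abstract}
To each partition $\mu$ we attach a polynomial $Z_\mu$ in the kappa classes, the same for all $(g,n)$, and prove that it vanishes in the Chow ring of $\Mb_{g,n}$ when $|\mu|+\mu_{g+1}>4g-2+n$. These relations begin in degree $\frac{g+1}{g+2}\,n+O(g)$, whereas those of Kazarian and Norbury begin in degree $2g-2+n$. We show that the slope $\frac{g+1}{g+2}$ is optimal in every genus. Behind the vanishing is a description of all relations among kappa classes for $n\geq2$ in terms of those for $n=1$. We also prove the uniqueness conjecture of Kazarian and Norbury for their polynomial $K_{2g-2}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For $2g-2+n>0$, let $\Mb_{g,n}$ denote the moduli space of complex stable curves of genus $g$ with $n$ labeled points. Its Chow ring and its cohomology are taken with rational coefficients. We write $\pi$ for any map that forgets labeled points, $\psi_i$ for the cotangent classes, $\lambda_i$ for the Chern classes of the Hodge bundle, and $\kappa_m=\pi_*\psi_{n+1}^{m+1}$. A \emph{relation} is a polynomial in $\kappa_1,\kappa_2,\dots$ that vanishes on $\Mb_{g,n}$. Degrees are complex degrees.

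Kazarian and Norbury \cite{KN} introduced two sequences of polynomials $K_m$ and $J_m$ of degree $m$ which are universal, in the sense that their coefficients do not depend on $(g,n)$. Their main theorem states that for $n>0$ and $m>2g-2+n$, the class $K_m$ has zero intersection with every polynomial in $\psi$ classes. They conjectured that $K_m$ and $J_m$ vanish for $m>2g-2+n$, apart from $K_{3g-3}$ on $\Mb_g$, and that $J_{2g-2+n}$ vanishes for $n\geq 2$.

This is now known. The $K$-relations were proven in cohomology by Chidambaram, Garcia-Failde and Giacchetto \cite{CGG} and in the Chow ring by Genlik and Janda \cite{GJ}. The $J$-relations were proven in the Chow ring by Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS}. All of these relations have degree at least $2g-2+n$. In this paper we construct universal relations of lower degree, and show that their range is essentially the largest possible.

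\subsection{The construction}\label{sec:constr}
Let $\Lambda=\bq[e_1,e_2,\dots]$ be the ring of symmetric functions in variables $y_1,y_2,\dots$, and put $E(x)=\sum_{j\geq0}e_jx^j=\prod_i(1+y_ix)$. Define $s_m\in\Lambda$ by
\begin{equation}\label{defs}
\exp\Big(-\sum_{m>0}s_mz^m\Big)=\sum_{k\geq0}z^k\left[\Big(\frac{1}{E(x)}\frac{d}{dx}\Big)^k\frac{1}{E(x)}\right]_{x=0}.
\end{equation}
Let $\jack_\mu\in\Lambda$ be the monic Jack symmetric functions with parameter $\alpha=\frac12$, see \cite[VI.10]{Mac}. Define polynomials $Z_\mu$ of degree $|\mu|$ by
\begin{equation}\label{defZ}
\exp\Big(\sum_{m>0}s_m\kappa_m\Big)=\sum_\mu Z_\mu(\kappa_1,\kappa_2,\dots)\,\jack_\mu .
\end{equation}
Since $s_m$ is $m!\,e_m$ plus a polynomial in $e_1,\dots,e_{m-1}$, the $s_m$ generate $\Lambda$ freely. Hence the $Z_\mu$ form a basis of $\bq[\kappa_1,\kappa_2,\dots]$. In low degrees we have
\[
Z_{1}=\kappa_1,\qquad Z_2=\tfrac12(\kappa_1^2-5\kappa_2),\qquad Z_{11}=\tfrac13(\kappa_1^2+\kappa_2),\qquad Z_3=\tfrac16(\kappa_1^3-15\kappa_1\kappa_2+74\kappa_3),
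\]
\[
Z_{21}=\tfrac14(\kappa_1^3-7\kappa_1\kappa_2+2\kappa_3),\qquad Z_{111}=\tfrac1{15}(\kappa_1^3+3\kappa_1\kappa_2+2\kappa_3).
\]

The earlier universal polynomials are specialisations of \eqref{defZ}. For
\[
E(x)=(1-x)^{-3},\qquad E(x)=e^x,\qquad E(x)=1+x
\]
the coefficient of $(-z)^k$ in \eqref{defs} is $(2k+1)!!$, $k!$ and $(2k-1)!!$ respectively. The degree $m$ part of \eqref{defZ} is then $K_m$, $J_m$ and Pixton's polynomial $P_m$ \cite{Pix}. In particular $Z_{(m)}=P_m$.

Write $\mu_1\geq\mu_2\geq\dots$ for the parts of $\mu$, followed by zeros.

\begin{theorem}\label{main}
Let $2g-2+n>0$.
\begin{enumerate}[\rm(i)]
\item If $|\mu|+\mu_{g+1}>4g-2+n$ then $Z_\mu=0$ in $\CH^*(\Mb_{g,n})$.
\item The classes $Z_\mu$ with $|\mu|+\mu_{g+1}\leq 2g-2+n$ are linearly independent in $H^*(\Mb_{g,n})$.
\end{enumerate}
\end{theorem}

The maximum of $|\mu|+\mu_{g+1}$ over the partitions of $m$ is $\lfloor\frac{g+2}{g+1}m\rfloor$. This gives the following.

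\begin{corollary}\label{slope}
The least degree $m(g,n)$ of a non-zero relation on $\Mb_{g,n}$, in the Chow ring or in cohomology, satisfies
\[
\frac{g+1}{g+2}\,(2g-1+n)\ \leq\ m(g,n)\ \leq\ \Big\lceil\frac{g+1}{g+2}\,(4g-1+n)\Big\rceil .
\]
\end{corollary}

The upper bound is less than $2g-2+n$ as soon as $n\geq 2g^2+2g+5$, and the difference grows linearly in $n$. The lower bound shows that no relations, universal or not, can improve on it by more than $2g$.

In genus zero the two parts of Theorem~\ref{main} meet, and we recover the ranks of the kappa ring found by Pandharipande \cite{Pan}. Eftekhary and Setayesh \cite{ES1,ES2} determined the ranks in genus one. In higher genus they found the asymptotic rank, as $n\to\infty$, for cycles of a fixed dimension. Our proof of (ii) follows their method of integrating over boundary strata. The first relations in (i) are among cycles of dimension about $n/(g+2)$, which their asymptotic formula does not reach.

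\subsection{The space of all relations}\label{sec:all}
Let $\ca=\bq[u_1^{\pm1},u_2,u_3,\dots]$, with the derivation $\partial u_j=u_{j+1}$, and give $u_j$ \emph{weight} $j$. We embed $\Lambda$ in $\ca$ by
\[
e_j=\frac{u_{j+1}}{j!\,u_1},\qquad\text{that is,}\qquad e^{x\partial}u_1=u_1E(x).
\]
The elements $u_1^k\jack_\mu$, $k\in\bz$, have weight $k+|\mu|$ and form a basis of $\ca$. Put
\[
\Omega_{g,n}=u_1^{2g-2+n}\exp\Big(\sum_{m>0}\frac{s_m}{u_1^m}\,\kappa_m\Big)=\sum_\mu Z_\mu\; u_1^{2g-2+n-|\mu|}\,\jack_\mu .
\]
Let $V_{g,n}\subset\ca$ be the smallest subspace for which $\Omega_{g,n}\in H^*(\Mb_{g,n})\otimes V_{g,n}$. Define $V^{\CH}_{g,n}\supset V_{g,n}$ in the same way using the Chow ring.

A polynomial $R=\sum c_\mu Z_\mu$ defines a linear form on $\ca$ by $R[u_1^k\jack_\mu]=c_\mu$. It is a relation in cohomology exactly when this form vanishes on $V_{g,n}$, and a relation in the Chow ring exactly when it vanishes on $V^{\CH}_{g,n}$. Thus to know these spaces is to know all relations.

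\begin{theorem}\label{structure}
For $n\geq2$, the space $V_{g,n}$ is spanned by those products
\begin{equation}\label{products}
u_{i_1}\cdots u_{i_\ell}\;\partial^{d_1}f_1\cdots\partial^{d_r}f_r,\qquad f_j\in V_{h_j,1},\quad h_1+\dots+h_r\leq g,
\end{equation}
which have weight $2g-2+n$. Here $\ell,r\geq0$ and all $i_j,d_j,h_j\geq1$. The space $V^{\CH}_{g,n}$ is contained in the span of the same products with $f_j\in V^{\CH}_{h_j,1}$.
\end{theorem}

So $g$ finite dimensional spaces determine the cohomological relations in genus $g$, in all degrees and for all $n\geq 1$. For $g\leq 2$ we list these spaces in Corollary~\ref{genus2}, which gives all relations on $\Mb_{2,n}$ for $n\geq1$. The geometric input to Theorem~\ref{structure} is a system of relations conjectured by Buryak and Shadrin \cite{BS} and proven in the work of Blot, Lewa\'nski, Sauvaget and Shadrin \cite{BLS,BSS}.

Two questions are left open. We do not find the exact position of $m(g,n)$ between the bounds of Corollary~\ref{slope}, although it is eventually periodic in $n$ by Remark~\ref{periodic}. We also do not determine the relations on $\Mb_{h,1}$ of degree greater than $2h-1$ for general $h$.

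\subsection{The polynomial $K_{2g-2}$}
Conjectures 2 and 4 of \cite{KN}, which identify $J_{2g-2+n}$ and $K_{2g-2+n}$, were proven in \cite{ABDKS} and \cite{CGG}. Together with the pull-back formula of \cite{Nor}, the second of these gives
\begin{equation}\label{Kpull}
K_{2g-2+n}=\psi_1\cdots\psi_n\,\pi^*K_{2g-2}\in H^*(\Mb_{g,n}),\qquad g\geq2 .
\end{equation}
This is the first half of \cite[Conjecture 3]{KN}. The second half asserts that, up to scale, $K_{2g-2}$ is the only polynomial of its degree for which the right hand side is a polynomial in $\kappa$ classes for every $n$. We prove that a single value of $n$ is enough.

\begin{theorem}\label{unique}
Let $R$ be a homogeneous polynomial of degree $2g-2$ in the $\kappa$ classes. Let $n=1$ if $g\geq3$, and $n=2$ if $g=2$. Then $\psi_1\cdots\psi_n\,\pi^*R\in H^*(\Mb_{g,n})$ is a polynomial in $\kappa$ classes if and only if $R$ is a scalar multiple of $K_{2g-2}$.
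\end{theorem}

Section~\ref{sec:jets} contains the basic properties of $\Omega_{g,n}$. Theorem~\ref{structure} is proven in Section~\ref{sec:red}, and Theorem~\ref{main} is deduced in Section~\ref{sec:van}. Theorem~\ref{unique} is proven in Section~\ref{sec:unique}, by an argument that does not use Theorems~\ref{main} and~\ref{structure}.

\section{Kappa classes and jet variables}\label{sec:jets}

In this section we write $\Omega_{g,n}$ as a push-forward of $\psi$ classes and describe its behaviour under forgetful and gluing maps. The formulas are class-valued versions of those of Itzykson and Zuber \cite{IZ} and of Kaufmann, Manin and Zagier \cite{KMZ}.

\subsection{Push-forwards of $\psi$ classes}
Take variables $t_0,t_1,\dots$ and let $u\in\bq[[t]]$ be the solution without constant term of $u=\sum_kt_ku^k/k!$. For a polynomial $F$ in $k$ variables $a_1,\dots,a_k$, let $\{F\}$ be its image under the linear map
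\[
a_1^{j_1}\cdots a_k^{j_k}\mapsto t_{j_1}\cdots t_{j_k}.
\]
Write $|a|=a_1+\dots+a_k$. Lagrange inversion gives $u=\sum_{k\geq1}\{|a|^{k-1}\}/k!$. Hence the series $u_d=\partial^du/\partial t_0^d$, for $d\geq0$, satisfy
\begin{equation}\label{lagrange}
u_d-\delta_{d,1}=\sum_{k\geq1}\frac1{k!}\big\{|a|^{k+d-1}\big\}.
\end{equation}
The linear term of \eqref{lagrange} is $t_d$. We therefore obtain an embedding $\ca\subset\bq[[t]]$ under which $\partial=\partial/\partial t_0$. At $t_0=t_1=0$ we have $u_0=0$ and $u_1=1$, while $u_2,u_3,\dots$ remain algebraically independent.

We will use the string equation in the following form. If $\pi$ forgets one point, and $I$ is a subset of the remaining points, then
\begin{equation}\label{string}
\pi_*\prod_{i\in I}\frac1{1-a_i\psi_i}=\Big(\sum_{i\in I}a_i\Big)\prod_{i\in I}\frac1{1-a_i\psi_i}.
\end{equation}

\begin{proposition}\label{pushpsi}
With $\pi:\Mb_{g,n+k}\to\Mb_{g,n}$, we have in $\CH^*(\Mb_{g,n})[[t]]$
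\begin{equation}\label{omegat}
\Omega_{g,n}=\sum_{k\geq0}\frac1{k!}\,\pi_*\Big\{\prod_{i=1}^k\frac1{1-a_i\psi_{n+i}}\Big\}.
\end{equation}
In particular $\pi_*\Omega_{g,n+1}=\partial\,\Omega_{g,n}$.
\end{proposition}

\begin{proof}
By \eqref{string}, the right hand side of \eqref{omegat} is annihilated by $\partial/\partial t_0-\sum_kt_{k+1}\partial/\partial t_k$. The flow of this vector field translates the argument of the series $\sum_kt_ky^k/k!-y$. Translating by $u$, we may replace $(t_0,t_1,t_2,\dots)$ by $(0,\tau_1,\tau_2,\dots)$, where $\tau_k=\sum_it_{k+i}u^i/i!$.

For $b_1,\dots,b_k\geq0$, the class $\pi_*\prod\psi_{n+i}^{b_i+1}$ is a sum over the permutations of $\{1,\dots,k\}$, in which each cycle $C$ contributes the factor $\kappa_{\sum_{i\in C}b_i}$, see \cite{AC}. Here $\kappa_0=2g-2+n$. By the exponential formula, the right hand side of \eqref{omegat} is therefore $\exp(\sum_{m\geq0}c_m\kappa_m)$, where
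\[
\exp\Big(-\sum_{m\geq0}c_mz^m\Big)=1-\sum_{k\geq0}\tau_{k+1}z^k .
\]
We have $1-\tau_1=u_1^{-1}$ and $\partial\tau_k=u_1\tau_{k+1}$ for $k\geq1$. Using $e^{x\partial}u_1=u_1E(x)$ and \eqref{defs}, we get
\[
1-\sum_{k\geq0}\tau_{k+1}z^k=\sum_{k\geq0}z^k(u_1^{-1}\partial)^ku_1^{-1}=u_1^{-1}\exp\Big(-\sum_{m>0}\frac{s_m}{u_1^m}z^m\Big).
\]
This proves \eqref{omegat}. The last assertion follows by differentiating in $t_0$.
\end{proof}

\subsection{Gluing}
For $\gamma\in H^*(\Mb_{g,n})$ put $\la\gamma\ra=\la\gamma\ra_{g,n}=\int\gamma\cdot\Omega_{g,n}\in\ca$. On a product of moduli spaces we use the same notation, with the product of the classes $\Omega$. By Poincar\'e duality $V_{g,n}$ is the set of all $\la\gamma\ra_{g,n}$, and for any polynomial $R$ in $\kappa$ classes
\[
R[\la\gamma\ra]=\int\gamma\cdot R .
\]
Proposition~\ref{pushpsi} gives $\la\pi^*\gamma\ra=\partial\la\gamma\ra$, hence $\partial V_{g,n}\subset V_{g,n+1}$. Starting from $\Mb_{0,3}$ and $\Mb_{1,1}$ we find, for $j\geq1$,
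\begin{equation}\label{lowgenus}
\la1\ra_{0,j+2}=u_j,\qquad \la1\ra_{1,j}=\frac{v_j}{24},\qquad\text{where }v_j=\partial^j\log u_1 .
\end{equation}
Since $\log E(x)=\sum v_jx^j/j!$, the element $v_j$ is a non-zero multiple of the $j$th power sum. In particular $\Lambda=\bq[v_1,v_2,\dots]$.

\begin{lemma}\label{glue}
Let $f_i\in V_{g_i,n_i}$ with $n_i\geq1$, for $i=1,\dots,r$. If $\sum g_i\leq g$ and $\sum(2g_i-2+n_i)=2g-2+n$, then $f_1\cdots f_r\in V_{g,n}$.
\end{lemma}

\begin{proof}
The hypotheses give $\sum n_i=2(r-1)+2(g-\sum g_i)+n\geq2(r-1)$. Hence there is a tree on $r$ vertices in which the $i$th vertex has valence at most $n_i$. Glue along this tree, and then glue $g-\sum g_i$ further pairs of points. This defines a map $\xi:\prod\Mb_{g_i,n_i}\to\Mb_{g,n}$. The $\kappa$ classes are additive under gluing \cite{AC}, so $\xi^*\Omega_{g,n}=\prod\Omega_{g_i,n_i}$. If $f_i=\la\gamma_i\ra$ then $\prod f_i=\la\xi_*(\gamma_1\times\dots\times\gamma_r)\ra$.
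\end{proof}

\section{Reduction to one labeled point}\label{sec:red}

In this section we recall the relations of \cite{BSS}, and push them forward along the maps in \eqref{omegat} to prove Theorem~\ref{structure}.

\subsection{The master relation}
It is convenient to write sums over star shaped graphs as compositions.

\begin{definition}
For $n\geq1$, an \emph{$n$-family} $X$ is a collection of classes
\[
X_g(a_I)\in\CH^*(\Mb_{g,n+|I|}),
\]
one for each $g\geq0$, each non-empty finite set $I$ and each tuple $a_I=(a_i)_{i\in I}$ of positive integers, compatible with relabeling $I$. The first $n$ points are called \emph{fixed}, and the others are labeled by $I$. If $n=1$, the unstable case $(g,|I|)=(0,1)$ is omitted. The family is \emph{bounded} if every $X_g(a_I)$ vanishes in degrees greater than $2g-2+n$.
\end{definition}

The composition of an $n$-family $X$ and a $1$-family $Y$ is the $n$-family
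\[
(X\circ Y)_g(a_I)=\sum\xi_*\Big(X_{g_0}\big(|a_{I_1}|,\dots,|a_{I_r}|\big)\times Y_{h_1}(a_{I_1})\times\dots\times Y_{h_r}(a_{I_r})\Big).
\]
The sum is over the unordered partitions $I=I_1\sqcup\dots\sqcup I_r$ into non-empty sets and over $g=g_0+h_1+\dots+h_r$. The map $\xi$ glues the $j$th non-fixed point of the first factor to the fixed point of the $j$th of the other factors, which we call \emph{tails}. Unstable factors are left out. Thus if $(h_j,|I_j|)=(0,1)$ then nothing is glued to the $j$th point, which takes the label in $I_j$. If $n=1$ and $(g_0,r)=(0,1)$ then the term is $Y_g(a_I)$.

Composition is associative, since both bracketings of a triple product give the same sum over trees. The zero $1$-family is an identity. For two $1$-families, $(X\circ Y)_g(a_I)$ is $X_g(a_I)+Y_g(a_I)$ plus terms that involve only smaller values of $2g+|I|$. Inverses can therefore be found recursively, and the $1$-families form a group.

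Gluing on a tail of genus $h$ from a bounded $1$-family raises the degree by at most $(2h-1)+1=2h$. Hence a composition of bounded families is bounded. The same count in the recursion for the inverse shows that the bounded $1$-families form a subgroup.

Define an $n$-family $\Psi^n$ and two $1$-families $\Phi$ and $D$ by
\[
\Psi^n_g(a_I)=\prod_{i\in I}\frac1{1-a_i\psi_i},\qquad \Phi_g(a_I)=|a_I|\,\Psi^1_g(a_I),
\]
\[
D_g(a_I)=-|a_I|\,\frac{\lambda_g\,\mathrm{DR}_g(-|a_I|,a_I)}{1+|a_I|\,\psi_\bullet},
\]
where $\bullet$ is the fixed point and $\mathrm{DR}_g$ is the double ramification cycle. The following is the master relation. It is proven by virtual localisation on the space of relative stable maps to $\mathbb{P}^1$.

\begin{theorem}[Blot, Sauvaget and Shadrin \cite{BSS}]\label{master}
The families $\Psi^n\circ D$, for $n\geq2$, and $\Phi\circ D$ are bounded.
\end{theorem}

In \cite{BSS} the fixed points are called frozen legs. The statement for $\Phi\circ D$ is the case of one frozen leg, multiplied by $|a_I|$. We will use only the existence of a $1$-family $D$ with these properties.

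The next statement is a form of the relations of Buryak and Shadrin \cite{BS}. Their deduction from the master relation is due to Blot, Lewa\'nski and Shadrin \cite{BLS}, and we include the short argument.

\begin{corollary}\label{BSrel}
For $n\geq2$ we have $\Psi^n=\cb\circ\Phi$ for an $n$-family of the form
\[
\cb_g(a_1,\dots,a_r)=\sum_{d_1+\dots+d_r\leq2g-2+n}\cb_{g,d}\;a_1^{d_1}\cdots a_r^{d_r},\qquad \cb_{g,d}\in\CH^*(\Mb_{g,n+r}).
\]
\end{corollary}

\begin{proof}
The family $\cb=\Psi^n\circ\Phi^{-1}=(\Psi^n\circ D)\circ(\Phi\circ D)^{-1}$ is bounded by Theorem~\ref{master}. The degree $m$ part of $\Psi^n$ is a homogeneous polynomial of degree $m$ in the $a_i$. The degree $m$ part of $\Phi$ is homogeneous of degree $m+1$, and gluing it on raises the degree of a class by $m+1$. Solving $\Psi^n=\cb\circ\Phi$ recursively, we see that the degree $m$ part of $\cb$ is a homogeneous polynomial of degree $m$. Boundedness gives the claim.
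\end{proof}

\subsection{Forgetting the weighted points}

\begin{proof}[Proof of Theorem~\ref{structure}]
We have $u_i\in V_{0,i+2}$ and $\partial^dV_{h,1}\subset V_{h,d+1}$. By Lemma~\ref{glue}, the products \eqref{products} of weight $2g-2+n$ lie in $V_{g,n}$. We prove the opposite inclusion in the Chow ring; the proof in cohomology is identical.

The identity $\Psi^n=\cb\circ\Phi$ holds for all positive integers $a_i$, hence as an identity of polynomials. Take $I=\{1,\dots,k\}$, apply $\{\cdot\}$, forget the points in $I$, divide by $k!$ and sum over $k$. For $k=0$ we add $1$ to each side, and set $\cb_{g,\varnothing}=1$. By Proposition~\ref{pushpsi} the left hand side becomes $\Omega_{g,n}$.

On the right hand side the sum factorises over the tails. Consider a tail of genus $h$ attached at a point where the monomial of $\cb$ has exponent $d$. If $h>0$, it contributes the following class on $\Mb_{h,1}$:
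\[
\sum_{k\geq1}\frac1{k!}\,\pi_*\Big\{|a|^{d+1}\prod_{i=1}^k\frac1{1-a_i\psi_i}\Big\}=\partial^{d+1}\Omega_{h,1}.
\]
The equality follows from \eqref{string} and \eqref{omegat}. If $h=0$, the tail is contracted and its point of attachment is forgotten. Since $\int_{\Mb_{0,k+1}}\prod_{i=1}^k(1-a_i\psi_i)^{-1}=|a|^{k-2}$, it contributes the scalar
\[
\sum_{k\geq1}\frac1{k!}\big\{|a|^{k+d-1}\big\}=u_d-\delta_{d,1},
\]
where the term $k=1$ is the case in which nothing is glued.

Now set $t_0=t_1=0$, so that this scalar is zero for $d\leq1$. We obtain, at $u_1=1$,
\begin{equation}\label{star}
\Omega_{g,n}=\sum\frac{u_{i_1}\cdots u_{i_\ell}}{\ell!\,r!}\;\xi_*\Big(\pi_*\cb_{g_0,(d,i)}\times\partial^{d_1+1}\Omega_{h_1,1}\times\dots\times\partial^{d_r+1}\Omega_{h_r,1}\Big).
\end{equation}
Here $\pi:\Mb_{g_0,n+r+\ell}\to\Mb_{g_0,n+r}$, whose target is stable because $n\geq2$ and $2g-2+n>0$. The sum is over $h_j\geq1$, $d_j\geq0$ and $i_j\geq2$ with
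\[
g_0+\sum h_j=g,\qquad \sum d_j+\sum i_j\leq2g_0-2+n .
\]
The coefficients of $\Omega_{h,1}$ have weight $2h-1$. So each term of \eqref{star} has weight
\[
\sum i_j+\sum(2h_j+d_j)\leq2g-2+n .
\]
Multiply each term by the non-negative power of $u_1$ that brings its weight up to $2g-2+n$. An element of $\ca$ of given weight is determined by its value at $u_1=1$, so the resulting identity holds with coefficients in $\ca$. Every coefficient on its right hand side is a linear combination of products \eqref{products} with $f_j\in V^{\CH}_{h_j,1}$.
\end{proof}

The two parts of Theorem~\ref{structure} together give the following.

\begin{corollary}\label{chowcoh}
If the relations in the Chow ring and in cohomology coincide on $\Mb_{h,1}$ for $1\leq h\leq g$, then they coincide on $\Mb_{g,n}$ for all $n\geq1$.
\end{corollary}

\begin{remark}
Theorem~\ref{structure} explains the range of the relations in \cite{KN}. The $K$-relations say that the elements of $V_{g,n}$ of negative degree in the variables $u_j$ vanish on the jets of the function $u=\frac12(1-x)^{-2}$. This property passes from $n=1$ to the products \eqref{products}. The same applies to the $J$-relations and $u=e^x$. Moreover an element of degree zero is constant on the jets of $e^x$, so its derivatives vanish there. Since all $d_j\geq1$ in \eqref{products}, this accounts for the extra relation $J_{2g-2+n}=0$ when $n\geq2$.
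\end{remark}

\section{Vanishing and independence}\label{sec:van}

In this section we prove Theorem~\ref{main}. For $n=1$, part (i) holds for dimensional reasons. The Jack functions are chosen so that this statement is preserved by the operations in Theorem~\ref{structure}.

\subsection{Jack symmetric functions}
Let $\mon_\mu$ denote the monomial symmetric functions, and order the partitions of a given size lexicographically. Define $q_j\in\Lambda$ by
\[
\sum_{j\geq0}q_jx^j=\prod_i(1-y_ix)^{-2}=E(-x)^{-2}.
\]
The $q_j$ with $j>0$ generate $\Lambda$ freely. We need two facts from \cite{Sta} and \cite[VI.6, VI.10]{Mac}.
\begin{itemize}
\item The function $\jack_\mu$ is $\mon_\mu$ plus lower terms.
\item (Pieri rules.) The product $q_j\jack_\mu$ is a combination of the $\jack_\nu$ for which $\nu/\mu$ is a horizontal strip. The product $e_j\jack_\mu$ is a combination of the $\jack_\nu$ for which $\nu/\mu$ is a vertical strip.
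\end{itemize}

Suppose that $\mu_{b+1}\leq a$. Write $\mu=\rho+\nu$ with $\rho_i=\min(\mu_i,a)$. Then $\nu$ has at most $b$ parts, the conjugate partition $\rho'$ has at most $a$ parts, and
\begin{equation}\label{leading}
e_{\rho'_1}\cdots e_{\rho'_a}\cdot(\mon_\nu+\text{lower terms})=\mon_\mu+\text{lower terms}.
\end{equation}

\begin{lemma}\label{hook}
For $a,b\geq0$, the products $e_{i_1}\cdots e_{i_a}\,q_{j_1}\cdots q_{j_b}$ with non-negative indices span the same space as the $\jack_\mu$ with $\mu_{b+1}\leq a$.
\end{lemma}

\begin{proof}
By the Pieri rules, a product of $b$ of the $q_j$ is a combination of the $\jack_\nu$ with at most $b$ parts. By counting dimensions, such products span all of these $\jack_\nu$. Each further factor $e_i$ increases the part in position $b+1$ by at most one. This proves one inclusion. By \eqref{leading}, every $\mu$ with $\mu_{b+1}\leq a$ occurs as a leading term in the span of the products. Hence the dimensions agree in each degree.
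\end{proof}

\begin{lemma}\label{filtration}
Let $W_b\subset\ca$ be the span of the $u_1^k\jack_\mu$ with $\mu_{b+1}\leq k+2b$. Then
\[
W_0=\bq[u_1,u_2,\dots],\qquad W_b\subset W_{b+1},\qquad W_bW_{b'}\subset W_{b+b'},\qquad\partial W_b\subset W_b .
\]
\end{lemma}

\begin{proof}
We have $u_{i+1}=i!\,u_1e_i$ and $\partial^j(u_1^{-2})=(-1)^jj!\,u_1^{-2}q_j$. Apply Lemma~\ref{hook} with $a=k+2b$. It shows that $W_b$ is the $\bq[u_1,u_2,\dots]$-module generated by the products
\[
\partial^{j_1}(u_1^{-2})\cdots\partial^{j_b}(u_1^{-2}),\qquad j_1,\dots,j_b\geq0 .
\]
All four properties follow, the second because $1=u_1^2\cdot u_1^{-2}$.
\end{proof}

\subsection{The range of vanishing}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) The class $Z_\mu$ is the coefficient of $u_1^k\jack_\mu$ in $\Omega_{g,n}$, where $k=2g-2+n-|\mu|$. The statement is therefore equivalent to
\begin{equation}\label{inW}
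V^{\CH}_{g,n}\subset W_g .
\end{equation}
Suppose first that $n\leq1$, so that $g\geq1$. If $Z_\mu\neq0$ then $|\mu|\leq3g-3+n<3(g+1)$. Hence $\mu_{g+1}\leq2$ and
\[
|\mu|+\mu_{g+1}\leq3g-1+n\leq4g-2+n .
\]
This proves \eqref{inW} for $n\leq1$. By Lemma~\ref{filtration}, every product \eqref{products} with $f_j\in V^{\CH}_{h_j,1}\subset W_{h_j}$ lies in $W_g$. Theorem~\ref{structure} now gives \eqref{inW} for $n\geq2$.

(ii) Fix a degree $m\leq2g-2+n$ and put $k=2g-2+n-m$. By \eqref{lowgenus} and Lemma~\ref{glue}, the space $V_{g,n}$ contains
\[
u_1^k\,e_{i_1}\cdots e_{i_k}\,v_{j_1}\cdots v_{j_r}
\]
whenever $r\leq g$ and the indices sum to $m$. The products of at most $g$ power sums span the $\mon_\nu$ with at most $g$ parts. Apply \eqref{leading} with $(a,b)=(k,g)$. For each partition $\mu$ of $m$ with $\mu_{g+1}\leq k$, it gives a class $\gamma_\mu$ with
\[
\la\gamma_\mu\ra=u_1^k(\jack_\mu+\text{lower terms}).
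\]
The matrix $\big(\int\gamma_\mu\cdot Z_{\tilde\mu}\big)$ indexed by these partitions is unitriangular, so the $Z_\mu$ are linearly independent.
\end{proof}

\begin{remark}
There is a second family of universal relations. Define $S_\mu$ as in \eqref{defZ}, with Schur functions in place of the $\jack_\mu$, and put $b=\lfloor6g/5\rfloor$. Then
\[
S_\mu=0\in\CH^*(\Mb_{g,n})\qquad\text{if}\qquad|\mu|+\mu_{b+1}>2g-2+n+b .
\]
For $g\leq4$ this replaces $4g-1+n$ by $3g-1+n$ in Corollary~\ref{slope}.

To prove it, note that Lemmas~\ref{hook} and~\ref{filtration} hold for Schur functions, with $u_1^{-1}$ and $k+b$ in place of $u_1^{-2}$ and $k+2b$. The function $\lfloor6g/5\rfloor$ is superadditive, so it is again enough to treat $n\leq1$. The estimate $|\mu|+\mu_{b+1}\leq3g-1+n$ suffices for $g\geq5$. For $g\leq4$ it is strict, and so suffices, except in the top degree on $\Mb_{4,1}$. There the tautological ring has rank one \cite{GV}, and the claim follows from the case $n=0$ because $\la1\ra_{4,1}=\partial\la1\ra_{4,0}$.
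\end{remark}

\begin{remark}\label{periodic}
In cohomology, for fixed $g$ and all sufficiently large $n$,
\[
m(g,n+g+2)=m(g,n)+g+1 .
\]
To see this, put $k=2g-2+n-m$ and $c=m-(g+1)(k+1)$. Passing from $(n,m)$ to $(n+g+2,m+g+1)$ raises $k$ by one and fixes $c$. By Theorem~\ref{main}, only the finitely many values $0\leq c<2g(g+1)$ are in question.

Suppose that $k\geq c$ and that there is no relation of degree $m$, so that $V_{g,n}\supset u_1^k\Lambda_m$. Multiplying by $u_{g+2}$ gives $V_{g,n+g+2}\supset u_1^{k+1}e_{g+1}\Lambda_m$. A partition $\mu$ of $m+g+1$ with $\mu_{g+1}>k+1$ has $\mu_{g+2}\leq c$, so it is a leading term in $e_{g+1}\Lambda_m$. The remaining partitions are leading terms by the proof of (ii). Thus there is no relation of degree $m+g+1$ on $\Mb_{g,n+g+2}$. For each $c$, the existence of a relation is therefore independent of $k$ once $k$ is large.
\end{remark}

\section{Uniqueness of $K_{2g-2}$}\label{sec:unique}

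In this section we prove Theorem~\ref{unique}. The integral of a $\kappa$ polynomial over a boundary stratum does not depend on which points are glued, and we turn this into linear conditions on $R$. We write $\Lambda_w$ for the part of $\Lambda$ of weight $w$.

\subsection{Curves with at most two labeled points}
Let $\fa\subset\Lambda$ be the ideal generated by $v_2,v_3,\dots$. Its homogeneous elements are those which vanish at $E(x)=e^x$.

\begin{lemma}\label{full}
For $g\geq1$ we have $\fa_{2g}\subset V_{g,2}$ and $\Lambda_{2g-1}\subset V_{g,1}$.
\end{lemma}

\begin{proof}
Let $f=\la\psi_1^{g-1}\ra_{g,1}\in\Lambda_{2g-1}$. Its value at $E(x)=e^x$ is
\[
\int_{\Mb_{g,1}}J_{2g-1}\,\psi_1^{g-1}=(-1)^{g-1}\int_{\Mb_{g,1}}\lambda_g\lambda_{g-1}\psi_1^{g-1}\neq0,
\]
by \cite[Theorem 1.2]{ABDKS} and \cite[Theorem 1]{FP}. Hence $f\notin\fa$.

We prove the first inclusion by induction on $g$, using Lemma~\ref{glue} throughout. A monomial of weight $2g$ in $\fa^2$ is either of the form $v_iv_j$ or a product of two monomials of even weight in $\fa$. In both cases it lies in $V_{g,2}$.

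It remains to obtain $v_jv_1^{2g-j}$ modulo $\fa^2$ for $2\leq j\leq2g$. The case $j=2g$ follows from \eqref{lowgenus}. For $2<j<2g$ we use
\[
v_jv_1^{2g-j}\equiv v_1\,\partial\big(v_{j-1}v_1^{2g-1-j}\big)\pmod{\fa^2},
\]
where the right hand side lies in $V_{1,1}\cdot\partial V_{g-1,2}\subset V_{g,2}$. Finally $\partial f\in V_{g,2}\cap\fa$ has a non-zero coefficient of $v_2v_1^{2g-2}$, because $f\notin\fa$.

For the second inclusion, a monomial in $\fa_{2g-1}$ is either $v_{2g-1}$, or the product of some $v_i$ with $i$ odd and a monomial in $\fa$ of even weight. So $\fa_{2g-1}\subset V_{g,1}$, and together with $f$ this spans $\Lambda_{2g-1}$.
\end{proof}

Put
\[
F_2=\la1\ra_{2,0}=\frac{u_4}{1152\,u_1^2}-\frac{7\,u_2u_3}{1920\,u_1^3}+\frac{u_2^3}{360\,u_1^4}.
\]
This is the genus two potential of \cite{IZ} in the variables $u_j$. We can now make Theorem~\ref{structure} explicit in genus at most two.

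\begin{corollary}\label{genus2}
For $g\leq2$ and $n\geq1$, the relations in the Chow ring and in cohomology coincide. They are given by Theorem~\ref{structure}, where $V_{1,1}$ is spanned by $u_1$ and $u_2/u_1$, and $V_{2,1}$ is spanned by
\[
u_1^3,\quad u_1u_2,\quad u_3,\quad \frac{u_2^2}{u_1},\quad\frac{u_4}{u_1},\quad\frac{u_2u_3}{u_1^2},\quad\frac{u_2^3}{u_1^3},\quad\partial F_2 .
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{full} there is no relation on $\Mb_{h,1}$ of degree $2h-1$, hence none of lower degree. For $h\leq2$ this leaves only the top degree on $\Mb_{2,1}$, where the tautological ring has rank one \cite{GV}. Now apply Corollary~\ref{chowcoh}.
\end{proof}

\subsection{Moving the labeled point}
Let $g\geq3$. Assume that $R$ has degree $2g-2$ and that $\psi_1\pi^*R=Q$ in $H^*(\Mb_{g,1})$ for a $\kappa$ polynomial $Q$.

\begin{lemma}\label{exchange}
Let $Y$ be a product of moduli spaces whose genera sum to $2$, each with at least two labeled points. Let $\gamma\in H^*(Y)$ with $\la\gamma\ra$ of weight $w\geq4$, and let $f\in\Lambda_{2g-1-w}$. Then for every labeled point $p$ of $Y$,
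\[
Q\big[\la\gamma\ra f\big]=R\big[\la\pi_{p*}(\psi_p\gamma)\ra f\big].
\]
Here $\pi_p$ forgets $p$, and the right hand side is read as $0$ if $p$ lies on a factor $\Mb_{0,3}$. In particular the right hand side is independent of $p$.
\end{lemma}

\begin{proof}
We may assume that $f$ is a monomial in the $v_j$. Its weight $w'$ is at most $2g-5$. By Lemma~\ref{full} we can write $f=\la\gamma'\ra$ on a possibly empty product $Y'$ of moduli spaces, each with at least one labeled point, whose genera sum to at most $\lfloor w'/2\rfloor+1\leq g-2$. (If $w'>0$ is even and $f=v_1^{w'}$, use the factors $v_1$ and $v_1^{w'-1}$.)

As in the proof of Lemma~\ref{glue}, the points of $Y\times Y'$ other than $p$ can be glued in pairs to give a map $\xi:Y\times Y'\to\Mb_{g,1}$. Then
\[
Q\big[\la\gamma\ra f\big]=\int(\gamma\times\gamma')\cdot\xi^*Q=\int(\gamma\times\gamma')\cdot\psi_p\cdot\xi^*\pi^*R .
\]
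If $p$ lies on $\Mb_{0,3}$ then $\psi_p=0$. Otherwise $\pi\circ\xi$ is $\pi_p$ followed by a gluing map, and the projection formula gives the claim.
\end{proof}

Let $\theta:\Lambda\to\bq[A,B]$ be the homomorphism $v_j\mapsto(j-1)!\,AB^{j-1}$. It corresponds to $E(x)=(1-Bx)^{-A/B}$. In positive weight its image consists of the forms divisible by $A$, and
\begin{equation}\label{thetad}
\theta(\partial f)=wB\,\theta(f)\qquad\text{for }f\in\Lambda_w .
\end{equation}

\begin{lemma}\label{values}
Put $\varphi_j=u_1\partial^jF_2$ and $\chi=\la\kappa_1-3\psi_1\ra_{2,1}$. Then
\[
\theta(\varphi_j)=\frac{AB(5B-3A)}{2880}\prod_{i=3}^{j+2}(iB-A),\qquad \theta(\chi)=\frac{A(A-3B)(A+B)}{1440}.
\]
\end{lemma}

\begin{proof}
Set $t_0=t_1=0$. By the proof of Proposition~\ref{pushpsi}, the coefficient of $z^k$ in \eqref{defs} is $-t_{k+1}$ for $k\geq1$. So $\theta$ is the specialisation
\[
t_2=A,\qquad t_3=-A(2A-B),\qquad t_4=A(2A-B)(3A-2B).
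\]
The genus two intersection numbers \cite{Wit} and the dilaton equation give
\[
\varphi_0=\frac{5t_4+29t_2t_3+28t_2^3}{5760},\qquad \la\psi_1\ra_{2,1}=\frac{15t_4+116t_2t_3+140t_2^3}{5760}.
\]
Their images are $AB(5B-3A)/2880$ and $A(30B^2+11AB-2A^2)/5760$. The first formula now follows from $\varphi_{j+1}=\partial\varphi_j-v_1\varphi_j$ and \eqref{thetad}.

On $\Mb_2$ we have $\int\kappa_1^3=\frac{43}{2880}$ and $\int\kappa_1\kappa_2=\frac1{240}$. Since $s_1=v_1$ and $s_2=v_2-\frac32v_1^2$, this gives
\begin{equation}\label{kappa2}
\la\kappa_1\ra_{2,0}=\frac{24v_2+7v_1^2}{5760}.
\end{equation}
The second formula follows from $\chi=\partial\la\kappa_1\ra_{2,0}-2\la\psi_1\ra_{2,1}$, which holds because $\kappa_1=\pi^*\kappa_1+\psi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
By \eqref{Kpull}, the non-zero polynomial $K_{2g-2}$ has the stated property. Let $R$ be any polynomial with the property, and let $N\subset\Lambda_{2g-2}$ be the kernel of $R[\,\cdot\,]$. It is enough to show that $N$ contains a hyperplane which does not depend on $R$.

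Let $g\geq3$. We apply Lemma~\ref{exchange} three times. In each case $f\in\Lambda$ is any element of the appropriate weight.

1. Take $Y=\Mb_{1,i+1}\times\Mb_{1,j+1}$ with $i,j\geq1$, and $\gamma=1$. Placing $p$ on each factor in turn gives
\[
(i\,v_iv_{j+1}-j\,v_{i+1}v_j)f\in N .
\]
These binomials lie in $\ker\theta$. Modulo them, every monomial with $r$ factors is proportional to one of the form $v_1^{r-1}v_j$, and the latter have linearly independent images under $\theta$. Hence $N$ contains $\ker\theta\cap\Lambda_{2g-2}$.

2. Take $Y=\Mb_{0,3}\times\Mb_{2,j+1}$ with $j\geq1$, and $\gamma=1$. Placing $p$ on each factor in turn gives $\varphi_jf\in N$.

3. Take $Y=\Mb_{2,j+1}$ with $j\geq1$, and $\gamma=\psi_1$. Taking $p$ to be the first point and then the last point gives $\la\kappa_1-(j+2)\psi_1\ra_{2,j}\,f\in N$. For $j=1$ this says that $\chi f\in N$. On $\Mb_{2,2}$ we have $\kappa_1=\pi^*\kappa_1+\psi_2$ and $\la\psi_2\ra=\la\psi_1\ra=\partial\la\psi_1\ra_{2,1}+\varphi_1$. So for $j=2$ it says that $(\partial\chi-3\varphi_1)f\in N$.

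We claim that $\theta(N)$ contains every form of degree $2g-2$ divisible by $A(3B-A)$. These forms make up a hyperplane in $\theta(\Lambda_{2g-2})$, so by step 1 the claim proves the theorem for $g\geq3$.

If $g=3$ then $N$ contains $\varphi_1$, $v_1\chi$ and $\partial\chi$. By Lemma~\ref{values} their images are non-zero multiples of $A(3B-A)$ times
\[
B(5B-3A),\qquad A(A+B),\qquad B(A+B).
\]
These three forms span the quadratic forms.

If $g\geq4$, we use that the ideal generated by $B(5B-3A)$ and $A+B$ contains all forms of degree $2g-5$. The images of the elements $\varphi_1f$ and $\chi f$ therefore span the forms divisible by $A^2(3B-A)$. In addition $\theta(\varphi_{2g-5})$ is divisible by $A(3B-A)$ but not by $A^2$. This proves the claim.

Finally let $g=2$, and suppose that $\psi_1\psi_2\,\pi^*R=Q$ on $\Mb_{2,2}$. The genus two part of the KdV equation \cite{Kon,Wit} at $t_0=0$ reads
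\[
\la\psi_1\ra_{2,2}=\tfrac12\la1\ra_{1,2}^2+\tfrac1{12}\la1\ra_{1,4}=\frac{v_2^2}{1152}+\frac{v_4}{288}.
\]
Apply $Q[\,\cdot\,]$ to both sides. On the left we get $\int\psi_1^2\psi_2\,\pi^*R=3R[\la\kappa_1\ra_{2,0}]$. Integrating over $\Mb_{1,2}\times\Mb_{1,2}$, with one labeled point on each factor, gives $Q[v_2^2]=R[v_1^2]$. Integrating over $\Mb_{1,4}$ gives $Q[v_4]=6R[v_2]$. Substituting \eqref{kappa2}, we find $R[v_1^2-3v_2]=0$. This element spans a hyperplane in $\Lambda_2$.
\end{proof}

\begin{remark}
For $g=2$ one labeled point is not enough. The space $H^6(\Mb_{2,1})$ has dimension three, so by Lemma~\ref{full} it is spanned by polynomials in $\kappa$ classes.
\end{remark}

\end{document}
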